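# Set Agreement under Oblivious Message Adversaries Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-set agreement in synchronous networks whose communication graph is chosen, in each round, from a fixed set of digraphs. For $k=1$, which is Consensus, the sets of digraphs that allow a solution have a known effective characterization. We prove that no such characterization exists for any $k\ge 2$: solvability is undecidable. Moreover, no computable function of the number of processes bounds the number of rounds needed in the solvable cases. The proof lifts decision maps to a universal cover, and encodes a Diophantine equation in the way these lifts fit together.

## 1 Introduction

In a dynamic network, messages are lost and links change over time. A standard abstraction gives control of the network to a *message adversary*, which selects the messages delivered in each round [2,17]. The simplest adversaries are the *oblivious* ones, which may pick any graph from a given finite list in every round.

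Agreement tasks are the usual measure of what such a network can compute. Coulouma, Godard and Peters [7] characterized the oblivious adversaries under which Consensus is solvable, and their condition can be tested on the list of graphs. The next case is $k$-set agreement [6], where up to $k$ values may be decided. It has been analysed for several families of adversaries, but to our knowledge no general criterion has been found, or ruled out, for any $k\ge2$. Can one tell from the list of graphs whether $k$-set agreement is solvable? We show that one cannot.

Our proof has parallels with the work of Chalopin, Godard and Naudin on graph exploration with binoculars [4]. They translate a question of distributed computability into one about simplicial coverings. Lifting gives the impossibility result, the cover gives an algorithm, and the undecidability of the topological question excludes every computable bound on the running time. Our proof for 2-set agreement has three similar steps. The last one follows [4] but needs a new argument. In [4] it rests on the undecidability of simple connectivity, whereas the complex that we cover is just a cycle. The difficulty has to be built into the repetition of rounds.

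## 2 Set Agreement with Message Adversaries

### 2.1 The Model

**Message Adversaries.** A finite set $\Pi$ of $n$ deterministic processes with distinct names runs in synchronous rounds. An *oblivious adversary* is a nonempty set $\mathcal A$ of digraphs on $\Pi$, each with a loop at every vertex. The processes know $\mathcal A$. In each round an arbitrary $G\in\mathcal A$ is chosen, and each process $p$ *hears* its in-neighbours $\mathrm{In}_G(p)$: it receives their names and the states they had at the start of the round. A *broadcaster* of $G$ is a process that everyone hears.

**Labels.** It is convenient to let the adversary also hand a label to each process. A *pattern* $G$ gives every process $p$ a *signal* $(\mathrm{In}_G(p),\lambda)$, where $p\in\mathrm{In}_G(p)$ and $\lambda$ is a label that $p$ reads. A *labelled adversary* is a finite nonempty set of patterns. Lemma 2.1 will remove the labels.

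### 2.2 The Set Agreement Problem

Each process has an input from a fixed finite set containing $\{0,\dots,k\}$. An algorithm solves *$k$-set agreement* if, in every execution,

- every process eventually decides a value;
- every decided value is the input of some process;
- at most $k$ distinct values are decided.

We use two standard facts. First, by König's lemma, a correct algorithm decides within a bounded number of rounds. Whether $r$ rounds suffice can be tested by trying all decision maps. Second, a process can only decide the input of a process that it has heard of, directly or indirectly. Indeed, all other inputs could be replaced by its own without its noticing.

**Lemma 2.1.** *From a labelled adversary one can compute an oblivious adversary such that $k$-set agreement is solvable under both or under neither. If every pattern has a broadcaster, then so does every graph.*

*Proof.* Add a process $(p,\lambda)$, called a tag of $p$, for each process $p$ and each label $\lambda$ in use. Replace a pattern $G$ by the following graph. If the label of $p$ in $G$ is $\lambda$, then $p$ hears $\mathrm{In}_G(p)$ and $(p,\lambda)$. Every tag of $p$ hears itself and $\mathrm{In}_G(p)$. Broadcasters are preserved.

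To run a labelled algorithm, $p$ reads its label from the name of the tag it hears, and its tags copy its decision. Conversely, under the labelled adversary, $p$ receives everything needed to simulate itself and all its tags, to which it gives its own input. ∎

### 2.3 Our Results

For every fixed $k\ge2$, we prove that it is undecidable whether $k$-set agreement is solvable under a given oblivious adversary (Theorem 1). For $k=2$ this holds even when every graph has a broadcaster. Together with [7], this determines the values of $k$ for which the question is decidable. We also prove that the round complexity of solvable instances has no computable bound in terms of $n$ (Theorem 2).

We associate an adversary with a system of linear equations whose unknowns are functions on words. Section 4 extracts a nontrivial solution of the system from any 2-set agreement algorithm. Section 5 turns a suitable solution into an algorithm. Section 6 encodes Hilbert's tenth problem in these systems.

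**Related works.** The study of agreement under message loss goes back to Santoro and Widmayer [17]. For oblivious adversaries, Consensus was characterized in [7]. Winkler et al. [19] gave a decision procedure and bounds on the number of rounds, which can be exponential in $n$. Approximate agreement is solvable exactly when every graph has a rooted spanning tree [5], and our algorithm ends with the averaging method analysed there.

For set agreement, there are results for networks with omission faults [13], for adversaries closed under adding edges [18], and for submodels of the iterated immediate snapshot model [8]. The general topological characterization of [3] does not provide a decision procedure. For crash adversaries in shared memory, the least solvable $k$ can be computed [9,12].

The closest undecidability results are those of Gafni and Koutsoupias [11] and of Herlihy and Rajsbaum [14]. There the model is fixed, and the task is an input whose output complex encodes a group presentation. Here the task is fixed and the network is the input.

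We use protocol complexes as in [15]. The idea of encoding Diophantine equations by Euler operators comes from the theory of linear differential equations [1,10].

## 3 Definitions and Notations

### 3.1 Protocol Complexes

**Views.** Fix a labelled adversary. The *view* of $p$ at time $0$ is $p$. Its view at time $t+1$ consists of $p$, its signal in round $t+1$, and the views at time $t$ of the processes it hears. We call $p$ the *owner* of the view. Inputs are not part of views. For a view $x$, let $H(x)$ be the set of processes whose time-$0$ view occurs in $x$.

The complex $P_r$ has the views at time $r$ as vertices. A set of views is a simplex if they occur in one execution. Thus $P_0$ is a simplex, a vertex of $P_1$ is a process together with a signal, and the facets of $P_1$ are the patterns.

Let $Q_r$ be the subcomplex of $P_r$ induced by the views with $H(x)\ne\Pi$. For $S\subsetneq\Pi$, let $Q_r[S]$ be the subcomplex induced by those with $H(x)\subseteq S$. The *solo view* $\langle p,w\rangle$ is the view of $p$ when it has only heard itself and its labels spell the word $w$.

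Two patterns *share* a process if they give it the same signal. For a pattern $G$, let $j_G:P_r\to P_{r+1}$ be the map that prepends a round with pattern $G$. It replaces each time-$0$ view $q$ inside a view by the vertex of $q$ in $G$. The next lemma is immediate from this description.

**Lemma 3.1.** *The maps $j_G$ are simplicial embeddings, and $P_{r+1}$ is the union of their images. We have $j_G(x)=j_{G'}(x')$ if and only if $x=x'$ and $G,G'$ share every process of $H(x)$. Hence two distinct images are glued along $Q_r[S]$, where $S$ is the set of shared processes.*

**Coverings.** Let $C$ be the complex with vertex set $\mathbb Z/3$, three edges and no triangle. A map $\delta$ from the vertices of a complex to $\mathbb Z/3$ is a simplicial map to $C$ exactly when it takes at most two values on each simplex.

The universal cover of $C$ is the infinite path on $\mathbb Z$. A *lift* of $\delta$ on a subcomplex is an integer function $\varphi$ on its vertices such that $\varphi\equiv\delta\pmod 3$ and $|\varphi(x)-\varphi(y)|\le1$ on every edge $xy$. Adding a constant multiple of $3$ to a lift gives a lift.

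A function is *locally constant* if it has equal values at the two ends of each edge. If $\varphi,\varphi'$ are lifts of the same map, then $(\varphi-\varphi')/3$ is an integer function. It is locally constant, because $\varphi-\varphi'$ changes by at most $2$ along an edge.

### 3.2 Word Systems

For distinct letters $a,a'$, let $\sigma_{a,a'}(w)$ be the word obtained from $w$ by taking its last letter that belongs to $\{a,a'\}$ and replacing it by the other one. If there is no such letter, $w$ is unchanged. The following lemma is the chain argument familiar from the two generals problem.

**Lemma 3.2.** *Any two words of $\{L,M,R\}^j$ are connected by a sequence of applications of $\sigma_{L,M}$ and $\sigma_{M,R}$.*

*Proof.* By induction on $j$, words with the same first letter are connected. Moreover $\sigma_{L,M}(LR^{j-1})=MR^{j-1}$ and $\sigma_{M,R}(ML^{j-1})=RL^{j-1}$. ∎

**Definition 3.3.** A *word system* $\mathcal S$ has finitely many unknowns. Each unknown $f$ has a finite alphabet $\Lambda_f$ containing $0$. A distinguished unknown $f_*$ has alphabet $\{0,1\}$. There are finitely many constraints, of three kinds:

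- *(sum)* $f=g+h$, where the three alphabets are equal;
- *(map)* $f=g\circ\pi$, where $f,g$ are distinct unknowns, and $\pi:\Lambda_f\to\Lambda_g$ fixes $0$ and is applied letter by letter;
- *(swap)* $f=f\circ\sigma_{a,a'}$, where $a,a'\in\Lambda_f\setminus\{0\}$.

A *solution of length $r\ge0$* assigns to each unknown $f$ a function $\Lambda_f^r\to\mathbb Z$ so that all constraints hold. Its *value* is $f_*(1^r)-f_*(0^r)$.

### 3.3 The Adversary of a Word System

We now build a labelled adversary $\mathcal A(\mathcal S)$.

**Links.** Every process $p$ will have an alphabet $\Lambda_p$. Some pairs of processes will be joined by one directed *link* $p\to q$, of one of two kinds.

- A *map link* carries a map $\pi:\Lambda_p\to\Lambda_q$. We put $[c]=c$ for all $c\in\Lambda_p$.
- A *swap link* has $\Lambda_q=\Lambda_p\setminus\{a,a'\}$. Here $\pi$ is the identity on $\Lambda_q$ and is undefined on $a,a'$. We put $[a']=a$, and $[c]=c$ for $c\neq a'$.

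**Processes.** A *team* contains the following *inner* processes. Each of them has a *support*, which is a subset of $\{0,1,2\}$. Every constraint gets its own new processes.

| For each | Process | Alphabet | Support | Links |
|---|---|---|---|---|
| unknown $f$ | $p_f$ | $\Lambda_f$ | $0,1$ | |
| $f=g\circ\pi$ | $t$ | $\Lambda_f$ | $0,1$ | identity to $p_f$, and $\pi$ to $p_g$ |
| $f=f\circ\sigma_{a,a'}$ | $t$ | $\Lambda_f\setminus\{a,a'\}$ | $0,1$ | swap link from $p_f$ |
| $f=g+h$ | $u,u',u''$ | $\Lambda_f$ | $0,1,2$ | identity to $p_f,p_g,p_h$ respectively |
| | $m'$ | $\Lambda_f$ | $0,2$ | identity to $u$ and to $u'$ |
| | $m''$ | $\Lambda_f$ | $1,2$ | identity to $u$ and to $u''$ |
| | $c'$ | $\{0\}$ | $1,2$ | constant map from $u'$ |
| | $c''$ | $\{0\}$ | $0,2$ | constant map from $u''$ |

A team also contains three *hubs* $\alpha,\beta,o$, with alphabet $\{0\}$. There are map links $\alpha\to o$ and $\beta\to o$, a map link $\alpha\to p_{f_*}$ sending $0$ to $1$, and a map link $\beta\to p_{f_*}$ sending $0$ to $0$. The hubs $\alpha$ and $\beta$ of one team are not linked.

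The set $\Pi$ is the disjoint union of three teams $W_0,W_1,W_2$, with hubs $\alpha_i,\beta_i,o_i$. Each process has a constant map link to each hub of the other two teams. Between two hubs we keep just one of the two directions.

**Bonds.** For a link $p\to q$ and a letter $c\in\Lambda_p$, consider these pairs of signals:

| | Signal of $p$ | Signal of $q$ |
|---|---|---|
| $L_c$ | $(\{p\},c)$ | $(\{p,q\},[c])$ |
| $M_c$ | $(\{p,q\},c)$ | $(\{p,q\},[c])$ |
| $R_c$ | $(\{p,q\},c)$ | $(\{q\},\pi(c))$ |

We keep all three if $\pi(c)$ is defined, and only $L_c$ otherwise. Each pair kept is a *bond*. We write it $e=(v,v')$, where $v$ is the vertex of $p$ and $v'$ that of $q$. These signals and vertices are called *narrow*.

**Patterns.** All other signals are *wide*, meaning that the process hears all of $\Pi$. Write $s[\lambda]$ for the wide vertex with process $s$ and label $\lambda$. The adversary has the following patterns.

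- The pattern $Z$ contains $o_0[*]$, $o_1[*]$ and $o_2[*]$.
- For each narrow vertex $v$, the pattern $F_v$ contains $v$. For both teams $W_i$ that do not contain the owner of $v$, it also contains $\alpha_i[v]$, $\beta_i[v]$ and $o_i[*]$.
- For each bond $e=(v,v')$, fix a team $W_i$ containing neither owner, called *the team of $e$*. There are three patterns $G_e^0,G_e^1,G_e^2$. The pattern $G_e^j$ contains $s[e]$ for each inner process $s\in W_i$ whose support contains $j$. In addition,
  - $G_e^0$ contains $v$, $v'$, $\alpha_i[v]$ and $\beta_i[v']$;
  - $G_e^1$ contains $\alpha_i[v]$, $\beta_i[v']$ and $o_i[*]$.

In each pattern, every process not mentioned gets a wide signal with a label used in no other pattern.

Every pattern has a broadcaster. It is the process that hears only itself if there is one, otherwise a narrow process if there is one, and otherwise any process.

**Lemma 3.4.** *Let $r\ge1$.*

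*(a) A vertex $x$ of $Q_r$ is a solo view, or else $H(x)$ is a linked pair.*

*(b) If an execution contains two distinct vertices of $Q_r$, their owners $p,q$ are linked, and each of its $r$ patterns is $G^0_e$ for a bond $e$ of that link. In particular $Q_r$ is a graph, and each of its edges lies in $Q_r[\{p,q\}]$ for a linked pair.*

*Proof.* A vertex of $Q_r$ contains no wide signal. So each process of $H(x)$ is heard in round $1$ by a process that is narrow in that round. In any pattern, the processes heard by narrow processes lie within one linked pair. This proves (a).

In (b), both owners are narrow in every round. The only patterns with two narrow processes are the $G_e^0$, and no pattern has three. ∎

We say that a link $p\to q$ *matches* $\langle p,w\rangle$ with $\langle q,\pi(w)\rangle$ whenever $\pi(w)$ is defined. A swap link also matches $\langle p,w\rangle$ with $\langle p,\sigma_{a,a'}(w)\rangle$.

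**Lemma 3.5.** *Let $p\to q$ be a link.*

*(a) Matched solo views are connected in $Q_r[\{p,q\}]$.*

*(b) For $r\ge1$, a function on the solo views of $p$ and $q$ that is equal on matched views extends to a locally constant function on $Q_r[\{p,q\}]$.*

*Proof.* (a) The case $r=0$ is trivial. Identify a bond $e$ with its pattern $G_e^0$. Let $w=c_1\cdots c_r$ with $\pi(w)$ defined, and consider the executions whose round $t$ is $L_{c_t}$, $M_{c_t}$ or $R_{c_t}$. They are indexed by $\{L,M,R\}^r$, and each gives an edge of $Q_r[\{p,q\}]$.

Applying $\sigma_{M,R}$ does not change the view of $p$, since $p$ gets the same signal in the altered round and hears only itself afterwards. Likewise $\sigma_{L,M}$ does not change the view of $q$. By Lemma 3.2, these edges form a connected graph. It contains $\langle p,w\rangle$ and $\langle q,\pi(w)\rangle$.

For a swap link, let $w=w_1aw_2$, where $w_2$ avoids $a$ and $a'$. Use the bonds $L_c$ along $w_1a$, and apply the same argument to the remaining rounds. It connects $\langle p,w\rangle$ to the view of $q$ in the execution that uses the bonds $R_c$ along $w_2$. Since $[a]=[a']$, this view is the same for the word $w_1a'w_2$.

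(b) For a map link, associate with each view the word over $\Lambda_q$ formed by the labels of its owner, after applying $\pi$ to all labels except those of signals $(\{q\},\cdot)$. By Lemma 3.4(b), adjacent views have the same word. Give a view with word $w$ the value of $\langle q,w\rangle$.

For a swap link, associate with each view a class $\{w,\sigma_{a,a'}(w)\}$. For a view of $p$, let $w$ be its word of labels. For a view of $q$, let $t$ be the last round in which $q$ hears $p$, with $t=0$ if there is none. Let $w$ consist of the labels of $p$ before round $t$, followed by the labels of $q$ in the remaining rounds.

In an execution as in Lemma 3.4(b), the words of $p$ and $q$ can differ only by $a$ versus $a'$ at position $t$, and no later letter is $a$ or $a'$. So adjacent views have the same class. Give a view with class $\{w,\sigma_{a,a'}(w)\}$ the value of $\langle p,w\rangle$.

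In both cases the solo views keep their values. ∎

## 4 Impossibility Result and Lower Bound

In this section and the next, the adversary is $\mathcal A(\mathcal S)$. We first show that lifts can be glued together as long as $\mathcal S$ has no solution of nonzero value.

**Lemma 4.1 (Lifting Lemma).** *Suppose that every solution of $\mathcal S$ of length less than $r$ has value $0$. Then every simplicial map $P_r\to C$ has a lift on $Q_r$.*

*Proof.* We use induction on $r$. The image of the simplex $P_0$ lies in an edge of $C$, so the claim holds for $r=0$.

Assume the claim for $r$, and that all solutions of length at most $r$ have value $0$. Let $\delta:P_{r+1}\to C$ be simplicial. For each pattern $G$, choose a lift $\varphi_G$ of $\delta\circ j_G$ on $Q_r$. If $G$ and $G'$ share both ends of a link $p\to q$, then $\varphi_G$ and $\varphi_{G'}$ lift the same map on $Q_r[\{p,q\}]$, by Lemma 3.1. Lemma 3.5(a) then shows that

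$$\varphi_G-\varphi_{G'}\ \text{ is equal on solo views matched by this link.}\tag{1}$$

*Step 1: the three patterns of a bond.* Fix a bond $e$ and work in its team. Put $d^{jl}=(\varphi_{G_e^j}-\varphi_{G_e^l})/3$. For each unknown $f$, define the integer function $f(w)=d^{10}\langle p_f,w\rangle$. By (1), these functions satisfy the map and swap constraints.

For a sum constraint $f=g+h$, equation (1) shows that $d^{10}$ equals $f,g,h$ on the solo views of $u,u',u''$ respectively. The links to $c'$ and $c''$ show that $d^{12}\langle u',w\rangle=\kappa'$ and $d^{20}\langle u'',w\rangle=\kappa''$ do not depend on $w$. The links of $m'$ and $m''$ give

$$d^{20}\langle u,w\rangle=d^{20}\langle u',w\rangle=g(w)-\kappa',\qquad d^{12}\langle u,w\rangle=d^{12}\langle u'',w\rangle=h(w)-\kappa''.$$

As $d^{10}=d^{12}+d^{20}$, the function $f-g-h$ is constant.

Subtracting from each function its value at $0^r$ therefore yields a solution of length $r$. Its value is $0$. Using the links of $\alpha$ and $\beta$ to $p_{f_*}$, we obtain

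$$d^{10}\langle\alpha,0^r\rangle=f_*(1^r)=f_*(0^r)=d^{10}\langle\beta,0^r\rangle.\tag{2}$$

*Step 2: adjusting the lifts.* Say that two patterns *agree at $p$* if their lifts are equal on all solo views of $p$. We keep $\varphi_Z$ and add multiples of $3$ to the other lifts.

The pattern $F_v$ shares two linked hubs $o_i$ with $Z$. By (1), we can make it agree with $Z$ at both.

Now let $e=(v,v')$ be a bond with owners $p,q$ and team $W_i$. Make $G_e^1$ agree with $Z$ at $o_i$. It then agrees with $F_v$ and $F_{v'}$ at $o_i$. By (1), it agrees with $F_v$ at $\alpha_i$ and with $F_{v'}$ at $\beta_i$.

By (2), we can make $G_e^0$ agree with $G_e^1$ at both $\alpha_i$ and $\beta_i$. Applying (1) to the constant links between $p$ and $\alpha_i$ and between $q$ and $\beta_i$, we find that

$$G_e^0\text{ agrees with }F_v\text{ at }p,\text{ and with }F_{v'}\text{ at }q.\tag{3}$$

*Step 3: gluing.* Let $x=j_G(y)$ be a vertex of $Q_{r+1}$. All processes of $H(y)$ are narrow in $G$. If $y$ is a solo view whose owner has vertex $v$ in $G$, then $x=j_{F_v}(y)$, and we put $\varphi(x)=\varphi_{F_v}(y)$. Otherwise $G=G_e^0$ for a bond $e$ determined by $x$, and we put $\varphi(x)=\varphi_G(y)$. In both cases $\varphi(x)\equiv\delta(x)\pmod 3$.

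By Lemma 3.4(b), every edge of $Q_{r+1}$ is the image under some $j_{G_e^0}$ of an edge of $Q_r[\{p,q\}]$, where $p,q$ are the owners of $e$. By (3), $\varphi\circ j_{G_e^0}=\varphi_{G_e^0}$ at both ends of that edge. Hence $\varphi$ is a lift. ∎

**Proposition 4.2.** *If 2-set agreement is solvable in $r$ rounds under $\mathcal A(\mathcal S)$, then $\mathcal S$ has a solution of nonzero value and of length less than $r$.*

*Proof.* Give input $i$ to all processes of $W_i$. The decisions define a simplicial map $\delta:P_r\to C$. If the conclusion fails, $\delta$ has a lift $\varphi$ on $Q_r$.

Let $x_i=\langle o_i,0^r\rangle$, with indices modulo $3$. Then $\delta(x_i)=i$. By Lemma 3.5(a), a path in $Q_r[\{o_i,o_{i+1}\}]$ joins $x_i$ to $x_{i+1}$. Only $i$ and $i+1$ can be decided on this path, so its lift stays in $\{\varphi(x_i),\varphi(x_i)+1\}$. Thus $\varphi(x_{i+1})=\varphi(x_i)+1$ for each $i$. Summing over $i$ gives $0=3$, a contradiction. ∎

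## 5 Solving 2-Set Agreement

Throughout this section, we fix a solution of $\mathcal S$ with $f_*(1^r)=1$ and $f_*(0^r)=0$. Its length $r$ is necessarily positive.

### 5.1 Presentation of the Algorithm

Let $Y$ be the simple graph whose vertices are the narrow vertices and one more vertex $*$. Its edges are the bonds and all pairs $\{v,*\}$. We regard $Y$ as a metric space with edges of length $1$, and we choose an arbitrary process as the owner of $*$.

Proposition 5.2 below provides a continuous map $\Phi$ from the geometric realization $|P_{r+1}|$ to $Y$. The processes first approach one another in $|P_{r+1}|$ and then use $\Phi$ to decide. The constant $T$ is fixed in Proposition 5.3.

> **Algorithm 1** (code for one process; known inputs are always forwarded)
>
> 1. Exchange views for $r+1$ rounds. Let $z$ be the resulting view, seen as a point of $|P_{r+1}|$.
> 2. For $T$ more rounds, send $z$ and replace it by the mean of the points received.
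> 3. Choose a vertex of $Y$ nearest to $\Phi(z)$, and decide the input of its owner.

All points in Step 2 lie in the simplex of the current execution, so the means are defined.

### 5.2 Correctness of the Algorithm

The three patterns of a bond $(v,v')$ will be mapped to the cycle $v,v',*$ of $Y$ through its universal cover. The solution of $\mathcal S$ tells each view which sheet of the cover to use.

**Lemma 5.1.** *Let $e$ be a bond, and let $\alpha,\beta,o$ be the hubs of its team. There are integer functions $n_0=0$, $n_1$, $n_2$ on the vertices of $P_r$ such that:*

*(i) for $j\ne l$, the function $n_j-n_l$ is locally constant on $Q_r[S]$, where $S$ is the set of processes shared by $G_e^j$ and $G_e^l$;*

*(ii) on $Q_r[\{\alpha,\beta,o\}]$, the function $n_1$ is $1$ on the views of $\alpha$ and $0$ on those of $\beta$ and $o$.*

*Proof.* On the solo views of the team, define $n_1,n_2$ by the following table. The notation is that of Section 3.3, and each function is evaluated at the word of the view.

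| | $p_f$, $t$ | $u$ | $u'$ | $u''$ | $m'$ | $m''$ | $\alpha$ | $c',c'',\beta,o$ |
|---|---|---|---|---|---|---|---|---|
| $n_1$ | $f$ | $f$ | $g$ | $h$ | $0$ | $h$ | $1$ | $0$ |
| $n_2$ | $0$ | $g$ | $g$ | $0$ | $g$ | $0$ | $0$ | $0$ |

Consider a link $p\to q$ inside the team that does not involve $o$. There is exactly one pair $l<j$ such that $G_e^l$ and $G_e^j$ share both $p$ and $q$. The table shows that $n_j-n_l$ is equal on matched solo views. For the link between $m''$ and $u$, this is the equation $f-g=h$. For the links of $\alpha$ and $\beta$, it is our assumption on $f_*$. For the links of the processes $t$, it follows from the map and swap constraints. The other cases are immediate.

Extend $n_j-n_l$ to $Q_r[\{p,q\}]$ by Lemma 3.5(b). On the views with $H(x)=\{p,q\}$, let $n_l$ be $0$ and let $n_j$ be this extension. On the views with $H(x)=\{\alpha,o\}$ or $H(x)=\{\beta,o\}$, define $n_1$ as in (ii). Different links concern different non-solo views, so there is no conflict. Set all remaining values to $0$. Properties (i) and (ii) now follow from Lemma 3.4. ∎

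The *first vertex* of a view is the view that its owner had at time $1$.

**Proposition 5.2.** *There is a continuous map $\Phi:|P_{r+1}|\to Y$ that sends each vertex of $Q_{r+1}$ to its first vertex, and sends $|j_{G_e^0}(P_r)|$ into the edge $e$, for every bond $e$.*

*Proof.* We give each vertex of $P_1$ a *position* in $Y$. The vertices $v$, $\alpha_i[v]$ and $\beta_i[v]$ have position $v$, and $o_i[*]$ has position $*$. Any other vertex occurs only in $Z$, only in one $F_v$, or only in patterns of one bond $(v,v')$. Its position is $*$ in the first case and $v$ in the other two. On the vertices of $P_{r+1}$, let $\Phi$ be the position of the first vertex.

For $G=Z$ and $G=F_v$, all positions lie in one edge of $Y$, and we extend $\Phi$ linearly over $|j_G(P_r)|$.

For a bond $e=(v,v')$, identify the cycle $v,v',*$ with $\mathbb R/3\mathbb Z$, placing its vertices at $0,1,2$. For a vertex $y$ of $P_r$, let $b_j(y)\in\{0,1,2\}$ represent $\Phi(j_{G_e^j}(y))$, and put

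$$\theta_j(y)=b_j(y)+3n_j(y).$$

Extend $\theta_j$ linearly to a map $|P_r|\to\mathbb R$ and reduce modulo $3$. This defines $\Phi$ on $|j_{G_e^j}(P_r)|$. Since $\theta_0$ takes its values in $[0,1]$, the image for $G_e^0$ lies in $e$.

It remains to check that the definitions for two patterns $G\ne G'$ coincide on their overlap. By Lemmas 3.1 and 3.4, the overlap is a graph. The definitions coincide on its vertices, so consider one of its edges.

*Case 1: $G=G_e^j$ and $G'=G_e^l$ for one bond $e$.* By Lemma 5.1(i), $\theta_j-\theta_l$ is the same multiple of $3$ at both ends. The two definitions coincide along the edge.

*Case 2: $G$ and $G'$ are not patterns of one bond.* We claim that each definition sends the edge linearly onto a vertex or onto a single edge of $Y$. As $Y$ is simple, such a map is determined by its values at the ends.

The claim holds by construction for $Z$, $F_v$ and $G_e^0$. The pattern $G_e^2$ shares processes only with $G_e^0$ and $G_e^1$, so it does not occur in this case. For $G_e^1$, the shared processes are among the hubs $\alpha,\beta,o$ of the team of $e$. Since $\alpha$ and $\beta$ are not linked, the edge joins a view of $o$ to a view of $\alpha$ or of $\beta$. By Lemma 5.1(ii), the values of $\theta_1$ at its ends are $2$ and $3$, or $2$ and $1$. This proves the claim. ∎

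**Proposition 5.3.** *For $T$ large enough, Algorithm 1 solves 2-set agreement under $\mathcal A(\mathcal S)$, for any set of input values.*

*Proof.* *Agreement.* In each round of Step 2, the point $z_b$ of a broadcaster has weight at least $1/n$ in every mean. So every new point has the form $\frac1n z_b+(1-\frac1n)z'$, with $z'$ in the convex hull of the old points. The diameter of the set of points is therefore multiplied by at most $1-1/n$.

As $\Phi$ is uniformly continuous, we can choose $T$ so that, in every execution, the final points $\Phi(z)$ are at pairwise distance less than $1/2$. Fix one of them. Every vertex chosen in Step 3 is at distance less than $1$ from it, and at most two vertices of $Y$ are that close to a given point.

*Validity.* We must check that a process $p$ knows the input it is asked to decide. This is clear if it has heard of everyone. Otherwise its point $z$ is a convex combination of vertices of $Q_{r+1}$ whose owners it has heard of, and its own view has positive weight.

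If $z$ is its own view, then $\Phi(z)$ is its first vertex, and $p$ decides its own input. If not, Lemma 3.4(b) shows that $z$ lies inside an edge with owners $p,q$, and that the first pattern is $G_e^0$ for a bond $e$ with these owners. Then $\Phi(z)\in e$, and $p$ decides the input of $p$ or of $q$. ∎

## 6 Complexity of the Set Agreement Problem

We now show that word systems can express Diophantine equations.

**Polynomials.** Let $X$ be a finite set of variables. Make $r$ *blocks* of variables $(x^{(t)})_{x\in X}$, for $1\le t\le r$. Consider the integer polynomials in which each monomial has degree at most one in each block.

Such a polynomial is evaluated at a word $w\in(X\cup\{0\})^r$ by setting $x^{(t)}=1$ if $w_t=x$, and $x^{(t)}=0$ otherwise. This is a bijection between these polynomials and the functions $(X\cup\{0\})^r\to\mathbb Z$. Indeed, for $r=1$ the functions $1$ and $x\in X$ form a $\mathbb Z$-basis, and the general case is the tensor power. We identify the two objects.

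A substitution such as $f(x+y)$ is performed in all blocks at once. Variables that it does not affect are omitted from the notation.

A relation between polynomials is *expressible* if there is a finite set of constraints, independent of $r$, such that the relation holds exactly when auxiliary unknowns can be chosen to satisfy them. Conjunctions and compositions of expressible relations are expressible.

Sum constraints express all homogeneous integer linear relations; for example, $f=0$ is $f=f+f$. A map constraint $f=g\circ\pi$ says that $f$ is obtained from $g$ by substituting $\sum_{\pi(x)=y}x$ for each variable $y$. So we can rename variables, add unused variables, set a variable to zero, and replace a variable by a sum of two. Swap constraints let us use a variable twice.

**Lemma 6.1.** *The relation $f(y)=g(y,y)$ is expressible.*

*Proof.* Take new variables $L,M,R$ and put $F(L,M,R)=g(L,R)$. The relation becomes $f(y)=F(y,-y,y)$.

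For a word $w$, let $U(w)$ be the set of words obtained by replacing each occurrence of $y$ by one of $L,M,R$. Let $w_L$ and $w_R$ be the two in which all occurrences become $L$, respectively $R$. The polynomial $F$ is affine in each block, and the coefficients $1,-1,1$ sum to $1$. So the relation says that

$$f(w)=\sum_{w'\in U(w)}(-1)^{|w'|_M}F(w')\quad\text{for all }w,\tag{4}$$

where $|w'|_M$ is the number of letters $M$ in $w'$. Introduce unknowns $A,B$ and impose

$$F=A+B,\quad A=A\circ\sigma_{M,R},\quad B=B\circ\sigma_{L,M},\quad f(w)=A(w_L)+B(w_R).\tag{5}$$

The last equation consists of two map constraints and a sum.

The involution $\sigma_{M,R}$ pairs the words of $U(w)\setminus\{w_L\}$, and paired words have opposite signs. So the signed sum of $A$ over $U(w)$ is $A(w_L)$. Similarly, that of $B$ is $B(w_R)$. Given the first three equations of (5), the fourth is thus equivalent to (4).

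It remains to solve the first three equations for an arbitrary $F$. We treat each $U(w)$ separately. Let $w$ contain $j$ letters $y$. Form a bipartite multigraph whose vertices are the orbits of $\sigma_{M,R}$ on one side and those of $\sigma_{L,M}$ on the other. Each word of $U(w)$ is an edge joining its two orbits.

There are $3^j$ edges and $3^j+1$ vertices, and the graph is connected by Lemma 3.2. It is therefore a tree. Starting from a root, assign integers to the vertices so that the two ends of each edge $w'$ sum to $F(w')$. These integers define $A$ and $B$. ∎

The *Euler operator* $E_x=\sum_t x^{(t)}\,\partial/\partial x^{(t)}$ multiplies each monomial by its *degree in $x$*, that is, by the number of variables $x^{(t)}$ it contains.

**Lemma 6.2.** *The relation $f'=E_xf$ is expressible.*

*Proof.* Introduce unknowns $g,h$ and impose the following equations, which are expressible by Lemma 6.1:

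$$\begin{aligned}
f(x+y)&=f(x)+g(x,y)+h(x,y,y),\\
g(x,y+y')&=g(x,y)+g(x,y'),\\
h(x,y,0)&=h(x,0,y')=0,\\
f'(x)&=g(x,x).
\end{aligned}$$

The second line gives $g(x,2y)=2g(x,y)$, so every monomial of $g$ has degree $1$ in $y$. By the third line, every monomial of $h(x,y,y)$ has degree at least $2$ in $y$. The first line then forces

$$g(x,y)=\sum_t y^{(t)}\,\partial f/\partial x^{(t)},$$

and the fourth gives $f'=E_xf$.

Conversely, define $g$ by this formula. Every monomial of $f(x+y)-f(x)-g(x,y)$ has degree at least $2$ in $y$. In each of them, replace the variable $y^{(t)}$ with least $t$ by $y'^{(t)}$. The resulting polynomial $h$ satisfies the equations. ∎

**Proposition 6.3.** *From an integer polynomial $D$ in $m$ variables, one can compute a word system $\mathcal S_D$ with the following properties.*

*(a) If $D$ has no root in $\mathbb N^m$, every solution has value $0$.*

*(b) If $D$ has a root in $\mathbb N^m$, some solution has $f_*(1^r)=1$ and $f_*(0^r)=0$.*

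*Proof.* After adding an unused variable to $D$, we may assume that it has a nonzero root whenever it has a root. Take an unknown $f$ in the variables $x_1,\dots,x_m$, and impose

$$D(E_{x_1},\dots,E_{x_m})\,f=0,\qquad f_*(y)=f(y,\dots,y),$$

where the letter $y$ is renamed $1$. Lemmas 6.1 and 6.2 translate these equations effectively into a word system.

The operator on the left multiplies a monomial of degrees $(\nu_1,\dots,\nu_m)$ by $D(\nu_1,\dots,\nu_m)$. If $D$ has no root, then $f=0$ and $f_*=0$.

If $\nu$ is a nonzero root, put $r=\nu_1+\dots+\nu_m$. Let $f$ be a monomial with one variable from each block and with degree $\nu_i$ in $x_i$. Then $f_*=y^{(1)}\cdots y^{(r)}$, which gives (b). ∎

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [16]: the set of integer polynomials with a root in the natural numbers is $\Sigma_1$-complete, that is, complete for the recursively enumerable sets under many-one reductions.

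**Theorem 1.** *For every fixed $k\ge2$, the set of oblivious adversaries under which $k$-set agreement is solvable is $\Sigma_1$-complete, and hence undecidable. For $k=2$, this holds even for adversaries in which every graph has a broadcaster.*

*Proof.* The set is recursively enumerable, since we can test $r=0,1,2,\dots$ rounds in turn.

By Propositions 4.2, 5.3 and 6.3, 2-set agreement is solvable under $\mathcal A(\mathcal S_D)$ if and only if $D$ has a root. Lemma 2.1 removes the labels and preserves the broadcasters. This proves the case $k=2$.

For $k>2$, add $k-2$ processes that are isolated in every graph. If $D$ has a root, they decide their own inputs while the others solve 2-set agreement. Conversely, take a $k$-set agreement algorithm and give the new processes the inputs $3,\dots,k$. Each must decide its own input. On inputs from $\{0,1,2\}$, the old processes can only decide their own inputs or one another's, and at most two distinct ones. They therefore solve 2-set agreement, and $D$ has a root. ∎

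**Theorem 2.** *Let $k\ge2$ and let $\tau:\mathbb N\to\mathbb N$ be computable. There is an oblivious adversary on some number $n$ of processes under which $k$-set agreement is solvable, but not within $\tau(n)$ rounds.*

*Proof.* Otherwise we could decide solvability by testing whether $\tau(n)$ rounds suffice, contradicting Theorem 1. ∎

## 7 Conclusion

Under oblivious message adversaries, the solvability of $k$-set agreement is decidable for $k=1$ and for no larger $k$. Any complete criterion for 2-set agreement must therefore be non-effective. This remains so when every round has a broadcaster, although approximate agreement is then always solvable by averaging.

Our adversaries have many processes, as they must, since there are only finitely many adversaries for each $n$. Their graphs are also chosen with care. We do not know whether the problem becomes decidable when the set of graphs is closed under adding edges, as in [18], or under permuting the processes.
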